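\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A Short Proof of Well-Posedness for the Kuznetsov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two well-posedness theorems of Dekkers and Rozanova-Pierrat for the Kuznetsov equation. An exponential multiplier yields an exact law for the $L^2$-energy. In the viscous case, this law and a constant-coefficient estimate give global solutions in every dimension, under a smallness condition independent of the perturbation parameter. In the inviscid case, the same multiplier gives the stability estimate. Two assertions of the original viscous theorem are false as printed. We give counterexamples and prove the corrected statements.
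\end{abstract}

\section{Introduction}
The velocity potential of a sound wave of finite amplitude in a thermo-viscous fluid is governed by the Kuznetsov equation. We study its Cauchy problem
\begin{align}
&u_{tt}-c^2\Delta u-\nu\eps\Delta u_t=\alpha\eps u_tu_{tt}+\beta\eps\nabla u\cdot\nabla u_t,\label{kuz}\\
&u(0)=u_0,\qquad u_t(0)=u_1,\label{ci}
\end{align}
where $\eps,\alpha,\beta>0$ and $\nu\ge0$. We assume $c\ge1$ and $\nu\eps\le c$. Any other fixed positive lower bound for $c$ and upper bound for $\nu\eps/c$ only changes the constants. We write $\|\cdot\|_r$ for the $H^r$ norm and $\|\cdot\|_\infty$ for the $L^\infty$ norm, and we set
$$\kappa=\alpha c^2+\beta,\qquad D_r=\|(u_1/c,\nabla u_0)\|_r .$$
The physical values $\alpha=(\gamma-1)/c^2$ and $\beta=2$ give $\kappa=\gamma+1$.

Small global solutions for $\nu>0$ go back to Kawashima and Shibata~\cite{KS} in bounded domains, and to Mizohata and Ukai~\cite{MU}, who also treat the Cauchy problem. Bounded domains were later studied by energy methods~\cite{KL}, by maximal regularity~\cite{MW}, and under first-order smallness conditions~\cite{BW}. There the solutions decay exponentially, which they do not in $\R^n$. Peralta~\cite{Pe} obtains global solutions from a theory of hyperbolic--parabolic systems with coefficients of limited regularity.

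Dekkers and Rozanova-Pierrat~\cite{DR} give two main theorems on \eqref{kuz}--\eqref{ci}, one for $\nu=0$ and one for $\nu>0$, and follow the dependence on $\eps$. Their longest argument is the viscous one. It combines maximal regularity, a solvability theorem of Sukhinin, and a case analysis of space-time derivatives for $n\ge3$.

Our simplification rests on one observation. The linear maximal regularity estimate is uniform in time except for a single term, the $L^2$-energy, and for the non-linear equation this term obeys an exact law. The viscous proof therefore needs no commutators, no linear theory with variable coefficients, and no distinction between dimensions. It consists of Sections~\ref{sec2} and~\ref{sec4}.

We state the two theorems in the order of~\cite{DR}, and compare each with its original.

\begin{theorem}[Inviscid case]\label{th1}
Let $\nu=0$, $n\ge1$, $s>\frac n2+1$ and $(u_0,u_1)\in H^{s+1}(\R^n)\times H^s(\R^n)$, with $\|u_1\|_\infty<\frac1{2\alpha\eps}$, $\|u_0\|_\infty<M_1$ and $\|\nabla u_0\|_\infty<M_2$.
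\begin{enumerate}
\item For all small $T'>0$ there is a unique solution with $u\in C^r([0,T'];H^{s+1-r})$ for $0\le r\le s$. It keeps the three bounds above on $[0,T']$.
\item The pair $(u,u_t)\in C([0,T'];H^{s+1}\times H^s)$ depends continuously on $(u_0,u_1)$.
\item Let $s=m\ge m_0=[\frac n2+2]$ be an integer. Let $[0,T^*[$ be the largest interval on which $u$ has this regularity and $\|u_t\|_\infty<\frac1{2\alpha\eps}$. There are $\delta(n)>0$ and $\hat C(n,c,\alpha,\beta)$ such that
$$\alpha c\eps D_{m_0}\le\delta\quad\Longrightarrow\quad T^*\ge\frac1{\hat C\eps D_{m_0}}.$$
For data of any size, if $T^*<\infty$, then
\begin{equation}\label{div}
\int_0^{T^*}\big(\|u_{tt}\|_\infty+\|\Delta u\|_\infty\big)\dd t=+\infty,
\end{equation}
unless $u$ extends as a regular solution beyond $T^*$ and $\|u_t(T^*)\|_\infty=\frac1{2\alpha\eps}$.
\item Let $v$ be a solution on $[0,T^*[$ with $v\in L^\infty H^1$, $v_t\in L^\infty L^2$, $\|v_t\|_\infty<\frac1{2\alpha\eps}$ and $\nabla v_t$ bounded. Then $w=v-u$ satisfies
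$$\|(w_t,\nabla w)(t)\|_0^2\le C_1\exp\Big(C_2\eps\int_0^t\|u_{tt}\|_\infty\dd\tau\Big)\|(w_t,\nabla w)(0)\|_0^2,$$
where $C_1$ and $C_2$ depend only on $c,\alpha,\beta$.
\item Let $s=m\ge n+2$ and $Z=\sum_{|A|\le m}\|\langle x\rangle^{|A|}\partial_x^A(u_1,\nabla u_0)\|_0<\infty$. Then
\begin{enumerate}
\item $\liminf_{\eps\to0}\eps^2T^*>0$ for $n=2$,
\item $\liminf_{\eps\to0}\eps\log T^*>0$ for $n=3$,
\item $T^*=+\infty$ for $n\ge4$, if $\eps Z$ is small.
\end{enumerate}
\end{enumerate}
\end{theorem}

The hypotheses of Points~3 and~5 follow from those of~\cite{DR}. Indeed, $D_{m_0}^2$ is at most the initial energy $E_{m_0}[u](0)$ used there, and $Z$ is controlled by the generalized energy used there (see Section~\ref{sec33}). In Point~4 we read the bound on $\|v\|_\infty$ in~\cite{DR} as a misprint for the hyperbolicity bound on $\|v_t\|_\infty$. Our exponent does not need the term $\|\Delta u\|_\infty$.

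Point~3 calls for two qualifications. First, $M_1$ and $M_2$ cannot enter the definition of $T^*$: the lower bound would fail for $u_0=0$ and $M_1\to0$. Second, we prove \eqref{div} whenever $u$ loses regularity at $T^*$. We do not exclude that a regular solution simply reaches the imposed bound on $u_t$, a case which \cite{DR} does not discuss.

\begin{theorem}[Viscous case]\label{th2}
Let $\nu>0$ and $n\ge1$, and let $\Omega$ be $\R^n$ or $(\R/L\Z)\times\R^{n-1}$. The constants $\delta,C>0$ below depend only on $\Omega$ and on $s$ or $m$.
\begin{enumerate}
\item Let $s\ge0$, $s>\frac n2-1$, and let $(u_0,u_1)\in H^{s+2}\times H^{s+1}$ satisfy $D_{s+1}\le\delta\nu/\kappa$. There is a unique global solution lying in $H^2(0,T;H^s)\cap H^1(0,T;H^{s+2})$ for all $T<\infty$, and
\begin{equation}\label{main}
\sup_{t\ge0}\Big\|\Big(\frac{u_t}c,\nabla u\Big)\Big\|_{s+1}^2
+\nu\eps\int_0^\infty\Big(\frac{\|u_{tt}\|_s^2}{c^4}+\frac{\|\nabla u_t\|_{s+1}^2}{c^2}+\|\Delta u\|_s^2\Big)\dd t\le CD_{s+1}^2 .
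\end{equation}
\item Let $m>\frac n2+1$ be even, $(u_0,u_1)\in H^{m+1}\times H^m$, and
$$E_{\frac m2}[u](t)=\|\nabla u(t)\|_m^2+\sum_{i=1}^{m/2+1}\|\partial_t^iu(t)\|_{m+2-2i}^2 .$$
If $E_{\frac m2}[u](0)\le\big(\frac{\delta\nu}{c\kappa}\big)^2$, there is a unique solution with $u\in C(\R^+;H^{m+1})$ and $u\in C^i(\R^+;H^{m+2-2i})$ for $1\le i\le\frac m2+1$. For all $t\ge0$,
$$E_{\frac m2}[u](t)\le Cc^2E_{\frac m2}[u](0).$$
\item Let $\Omega=(\R/L\Z)\times\R^{n-1}$, and let $\bar u$ be the mean of the solution of Point~1 in the periodic variable. With $X=H^2(\R^+;H^s)\cap H^1(\R^+;H^{s+2})$, we have $u-\bar u\in X$ and $\|u-\bar u\|_X\le Cc^2D_{s+1}/\sqrt{\nu\eps}$.
\end{enumerate}
\end{theorem}

In~\cite{DR}, Point~2 is stated for $n\ge3$ and $m\ge[\frac n2+3]$, with the threshold $\rho\eps$ and the factor $O(1/\eps)$. Our statement gives these orders both for fixed coefficients and in the physical scaling $c^2=O(1/\eps)$, $\kappa=\gamma+1$ used there.

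Points~1 and~3 of~\cite{DR} cannot be proved as printed. They assert that $u\in X$ on $\R^n$, and that on the cylinder $u$ has mean zero at all times. Appendix~\ref{appB} shows that the first assertion fails for arbitrarily small data, even for the linear equation, and that the second forces $u=0$. The remedy is to replace $\|u\|_X$ by
$$|u|_X=\Big(\int_0^\infty\big(\|u_{tt}\|_s^2+\|\nabla u_t\|_{s+1}^2+\|\Delta u\|_s^2\big)\dd t\Big)^{1/2},$$
which is equivalent to it away from the zero frequency. For fixed coefficients, \eqref{main} then gives the estimate of~\cite{DR}: with a constant $C_1$ independent of $\eps$,
$$\|u_0\|_{s+2}+\|u_1\|_{s+1}\le\frac{\sqrt{\nu\eps}}{C_1}\,r,\quad r<r_*\qquad\Longrightarrow\qquad|u|_X\le2r .$$
Here $r_*$ is of order $\eps^{-1/2}$ instead of $1$, and the condition $s>\frac n2$ is relaxed.

Most of our tools are classical. Closing the lowest-order estimate with a convex entropy is the standard device of Kawashima's theory~\cite{Kaw}. Lemma~\ref{energy} exhibits such an entropy, and we claim no priority for it. Treating the whole non-linearity as a source term follows~\cite{MW,DR}. In Theorem~\ref{th1}, Points~1 and~2 are quoted from the local theory, as they are in~\cite{DR}. The lifespan bounds use the usual tame estimate~\cite{Ma} and Klainerman's method~\cite{K85,Jo}, and we claim no novelty for them. The proof of Point~4, omitted in~\cite{DR}, is a relative entropy argument in the sense of Dafermos~\cite{Da}. The proof of \eqref{div} in Appendix~\ref{appA} adapts the logarithmic argument of Beale, Kato and Majda~\cite{BKM}.

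\section{Preliminaries and the $L^2$-energy}\label{sec2}
Replace $u$ by $\frac{\eps\kappa}{c}u(t/c,x)$, and put
$$a=\frac{\alpha c^2}\kappa,\qquad b=\frac\beta\kappa,\qquad\mu=\frac{\nu\eps}c,$$
so that $a+b=1$ and $\mu\le1$. A capital letter denotes a space-time gradient, as in $U=(u_t,\nabla u)$. With $Q(V,W)=av_tw_t+b\nabla v\cdot\nabla w$, Eq.~\eqref{kuz} becomes
\begin{equation}\label{eq}
Pu:=u_{tt}-\Delta u-\mu\Delta u_t=Q(U,U_t).
\end{equation}
The new $U$ is $\frac{\eps\kappa}c$ times the old $(u_t/c,\nabla u)$, and the new $au_t$ is the old $\alpha\eps u_t$. All proofs use the new variables. We first recall the Sobolev product rule.

\begin{lemma}\label{prod}
If $r_1+r_2\ge0$, $r\le\min(r_1,r_2)$ and $r<r_1+r_2-\frac n2$, then $\|fg\|_r\le C\|f\|_{r_1}\|g\|_{r_2}$ on $\Omega$.
\end{lemma}
\begin{proof}
Put $r_3=-r$ and $\tau=r_1+r_2+r_3>\frac n2$. Any two of the $r_i$ have a non-negative sum. If $\xi_1+\xi_2+\xi_3=0$, the two largest $\langle\xi_i\rangle$ are comparable, so $\prod_i\langle\xi_i\rangle^{-r_i}\le C\sum_i\langle\xi_i\rangle^{-\tau}$. Since $\langle\xi\rangle^{-\tau}\in L^2$, Plancherel and Cauchy--Schwarz give $|\int f_1f_2f_3|\le C\prod_i\|f_i\|_{r_i}$. Conclude by duality.
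\end{proof}

Multiplying \eqref{eq} by $u_t$ leaves the cubic term $b\int u_t\nabla u\cdot\nabla u_t$, which causes the restriction $n\ge3$ in~\cite{DR}. We multiply instead by $\phi(u_t)$, where
$$\phi(p)=\frac{e^{bp}-1}b,\qquad\text{so that}\qquad\phi'-b\phi=1 .$$

\begin{lemma}\label{energy}
Let $F(p)=\int_0^p(1-a\zeta)\phi(\zeta)\dd\zeta$. If $u\in H^2(0,T;L^2)\cap H^1(0,T;H^2)$ solves \eqref{eq} and $U$ is bounded, then
\begin{equation}\label{law}
\frac{d}{dt}\int\Big(F(u_t)+\frac12|\nabla u|^2\Big)\dd x+\mu\int e^{bu_t}|\nabla u_t|^2\dd x=0 .
\end{equation}
If moreover $|u_t|\le\frac12$, then, with an absolute constant $C$,
\begin{equation}\label{low}
\sup_{[0,T]}\|U\|_0^2+\mu\int_0^T\|\nabla u_t\|_0^2\dd t\le C\|U(0)\|_0^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $\phi(u_t)(1-au_t)u_{tt}=\partial_tF(u_t)$ and $-\int\phi(u_t)\Delta u_t=\int e^{bu_t}|\nabla u_t|^2$. The remaining terms give
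$$-\int\phi(u_t)\big(\Delta u+b\nabla u\cdot\nabla u_t\big)=\int(\phi'-b\phi)(u_t)\,\nabla u\cdot\nabla u_t=\frac12\frac d{dt}\int|\nabla u|^2 .$$
This proves \eqref{law}. For $|p|\le\frac12$, both $F(p)/p^2$ and $e^{bp}$ lie between positive absolute constants, which gives \eqref{low}.
\end{proof}

\section{Well-posedness in the inviscid case}\label{sec3}
In this section $\mu=0$, and constants may depend on $a$ and $b$ unless we say otherwise.

\subsection{Proof of Points 1--3 of Theorem~\ref{th1}}
For $U=(p,q)$, Eq.~\eqref{eq} is the system
\begin{equation}\label{sys}
(1-ap)p_t=\dv q+bq\cdot\nabla p,\qquad q_t=\nabla p .
\end{equation}
It has the form $\mathsf A_0(U)U_t=\sum_i\mathsf A_i(U)\partial_iU$, with smooth symmetric matrices and $\mathsf A_0>0$ on $\mathcal O=\{ap<1\}$. Kato's theorem~\cite{Ka} for such systems is the following. If $U(0)\in H^s$, $s>\frac n2+1$, takes its values in a compact set $\mathcal K\subset\mathcal O$, there is a unique solution in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. It depends continuously on $U(0)$, and $T>0$ depends only on $\mathcal K$ and on a bound for $\|U(0)\|_s$.

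Set $u=u_0+\int_0^tp$, so that $\nabla u=q$. Write \eqref{sys} as $U_t=\sum_i\mathsf B_i(U)\partial_iU$. Differentiating in time and using Lemma~\ref{prod}, we get $\partial_t^rU\in C([0,T];H^{s-r})$ for $r\le s$. The three strict bounds persist for a short time by continuity. This gives Points~1 and~2.

Let $L_uv=v_{tt}-\Delta v-Q(U,V_t)$. Integration by parts gives
$$\frac d{dt}\int\big((1-au_t)v_t^2+|\nabla v|^2\big)=\int\big(2v_tL_uv-(au_{tt}+b\Delta u)v_t^2\big).$$
Since $U$ is Lipschitz, Friedrichs' mollifier lemma justifies this whenever $V$ and $L_uv$ are continuous with values in $L^2$. As $a|u_t|\le\frac12$ on $[0,T^*[$, we obtain, with an absolute constant,
\begin{equation}\label{lin0}
\|V(t)\|_0\le C\|V(0)\|_0+C\int_0^t\big(\|L_uv\|_0+\|\partial_{t,x}U\|_\infty\|V\|_0\big)\dd\tau .
\end{equation}

We use the Gagliardo--Nirenberg--Moser inequality \cite[Ch.~13, \S3]{Ta}
$$\|\partial_x^{A_1}f_1\cdots\partial_x^{A_l}f_l\|_0\le C\sum_i\|f_i\|_k\prod_{j\ne i}\|f_j\|_\infty,\qquad|A_1|+\dots+|A_l|\le k .$$
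Suppose $\|U\|_\infty\le K$ on $[0,t]$. From $U_t=\sum_i\mathsf B_i(U)\partial_iU$ we get $\|U_t\|_\infty\le C_K\|\nabla U\|_\infty$ and $\|U_t\|_{m-1}\le C_K\|U\|_m$. For $|A|\le m$, the function $L_u\partial_x^Au$ is a linear combination of terms $Q(\partial_x^B\partial_iU,\partial_x^{B'}U_t)$ with $|B|+|B'|\le m-1$. Its $L^2$ norm is therefore at most $C_K\|\nabla U\|_\infty\|U\|_m$. By \eqref{lin0} and Gronwall's lemma,
\begin{equation}\label{tame}
\|U(t)\|_m\le C_0\|U(0)\|_m\exp\Big(C_K\int_0^t\|\nabla U\|_\infty\dd\tau\Big),\qquad C_0=C_0(n,m)\ge1 .
\end{equation}

Take first $m=m_0$, and let $\eta=\|U(0)\|_{m_0}>0$ satisfy $a\eta\le\delta(n)$. As long as $\|U\|_{m_0}\le3C_0\eta$, the Sobolev embedding gives $\|U\|_\infty\le K:=\frac1{4a}$ and $\|\nabla U\|_\infty\le C\eta$. For $t\le1/(C'\eta)$, estimate \eqref{tame} improves the bound to $2C_0\eta$. By continuity, the bound holds for all such $t<T^*$. Now \eqref{tame} also bounds $\|U\|_m$ for the given $m\ge m_0$, so Kato's theorem continues the solution and $T^*\ge1/(C'\eta)$. Since $\eta=\frac{\eps\kappa}cD_{m_0}$ and $a\eta=\alpha c\eps D_{m_0}$, this is the lower bound in Point~3. For \eqref{div}, see Appendix~\ref{appA}.

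\subsection{Proof of Point 4 of Theorem~\ref{th1}}
Put $p=u_t$, $z=w_t$, $\omega=e^{bp}$ and $h(p)=p-\frac a2p^2$. The equation for $u$ and the difference of the two equations are
$$\dv(\omega\nabla u)=\omega(1-ap)p_t,\qquad
\partial_t\big(h(p+z)-h(p)\big)=\Delta w+b\nabla w\cdot\nabla(p+z)+b\nabla u\cdot\nabla z .$$
Multiply the second by $\omega\phi(z)$. By $\phi'=1+b\phi$ and the first equation, the right side becomes
$$\dv J-\omega\nabla w\cdot\nabla w_t-\omega(1-ap)p_t\big(\phi(z)-z\big),\qquad J=\omega\phi(z)\nabla w+\omega\big(\phi(z)-z\big)\nabla u .$$
With $R=\int_0^z(1-ap-a\zeta)\phi(\zeta)\dd\zeta$, the left side becomes
$$\partial_t(\omega R)-\omega p_t\Big(bR-a\int_0^z\phi+az\phi(z)\Big).$$
Differentiation in $z$ shows that $bR-a\int_0^z\phi+az\phi(z)-(1-ap)(\phi(z)-z)=\frac a2z^2$. Hence
\begin{equation}\label{rel}
\partial_t\Big[\omega\Big(R+\frac12|\nabla w|^2\Big)\Big]=\dv J+\frac12\,\omega\,u_{tt}\,Q(W,W).
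\end{equation}

This computation is valid for the weak solution $v$. Indeed, $y=h(v_t)$ lies in $L^2H^1$ locally, and $y_t$ lies in $L^2H^{-1}$ locally by the equation. So $y$ is continuous in time with values in $L^2_{\rm loc}$. Moreover, $\omega R$ is a smooth function of $(p,y)$ and $p$ is $C^1$, so the chain rule follows by mollifying $y$ in $x$.

The flux $J$ is integrable on $[0,t]\times\R^n$, so it disappears when we integrate \eqref{rel} against cut-offs tending to $1$. Since $a|p|\le\frac12$ and $a|p+z|\le\frac12$, the square bracket in \eqref{rel} is comparable to $|W|^2$. Gronwall's lemma gives Point~4, the factor $\eps$ coming from the change of variables.

\subsection{Proof of Point 5 of Theorem~\ref{th1}}\label{sec33}
Let $\Gamma^A$ denote any product of $|A|$ of the vector fields
$$\partial_t,\quad\partial_i,\quad L_0=t\partial_t+x\cdot\nabla,\quad x_i\partial_t+t\partial_i,\quad\Omega_{ik}=x_i\partial_k-x_k\partial_i,$$
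and let $N(t)=\sum_{|A|\le m}\|\Gamma^AU(t)\|_0$. The smallness assumption of~\cite{DR} bears on $N(0)$. It controls $Z$, because $\langle x\rangle^2\partial_k=\partial_k+x_kL_0+\sum_ix_i\Omega_{ik}$ at $t=0$. We use Klainerman's inequality~\cite{K87}: for smooth $f$ with compact support in $x$,
\begin{equation}\label{KS}
\|f(t)\|_\infty\le C(1+t)^{\frac{1-n}2}\sum_{|A|\le[n/2]+1}\|\Gamma^Af(t)\|_0 .
\end{equation}
From now on $Z$ is computed in the new variables, so $Z=O(\eps)$, and we take it small. Put $I(t)=\int_0^t(1+\tau)^{\frac{1-n}2}\dd\tau$.

Suppose first that the data are in $C_c^\infty$. By \eqref{tame} and the finite speed of propagation, $u$ is smooth and compactly supported in $x$ for $t<T^*$. At $t=0$, eliminate the time derivatives by \eqref{sys}. Then $|\Gamma^AU|$ is bounded by a sum of products $C\prod_i\langle x\rangle^{k_i}|\nabla^{k_i}U|$ with $\sum k_i\le m$. All factors but one have $k_i\le\frac m2$, and $\|\langle x\rangle^k\nabla^kU\|_{m-k}\le CZ$. Since $\frac m2>\frac n2$, we get $N(0)\le CZ$.

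Each field commutes with $\Box=\partial_t^2-\Delta$ up to a multiple of $\Box$. Its commutators with $\partial_t$ and $\partial_i$ are constant combinations of these derivatives. Hence $N$ is comparable to $\sum_{|A|\le m}\|\partial_{t,x}\Gamma^Au\|_0$. Also, for $|A|\le m$, $L_u\Gamma^Au$ is a linear combination of products of components of $\Gamma^BU$ and $\Gamma^{B'}U$, with $|B|\le|B'|\le m$ and $|B|+|B'|\le m+1$. Since $m\ge n+2$, we have $[\frac{m+1}2]+[\frac n2]+1\le m$. So \eqref{KS} applies to $\Gamma^BU$ and to $\partial_{t,x}U$, and \eqref{lin0} gives
$$N(t)\le CZ+C\int_0^t(1+\tau)^{\frac{1-n}2}N(\tau)^2\dd\tau .$$
By continuity and Kato's theorem, the solution exists and satisfies $\|U(t)\|_m\le C'Z$ as long as $ZI(t)<\delta$.

General data can be approximated by $C_c^\infty$ data in the norm $Z$, by cutting off with $\chi(x/\rho)$, $\rho\to\infty$, and mollifying. By Point~4, the corresponding $U(t)$ converge in $L^2$ whenever $t<T^*$ and $ZI(t)<\delta$. The bound $\|U(t)\|_m\le C'Z$ passes to the limit. Thus $T^*<\infty$ implies $ZI(T^*)\ge\delta$. Point~5 follows, since $I(t)\le2\sqrt t$ for $n=2$, $I(t)=\log(1+t)$ for $n=3$, and $I(t)\le2$ for $n\ge4$.

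\section{Well-posedness in the viscous case}\label{sec4}
Now $0<\mu\le1$, and all constants are independent of $T,\mu,a,b,c$.

\subsection{Proof of Points 1 and 3 of Theorem~\ref{th2}}
For $r\ge0$ let $X^r_T=H^2(0,T;H^{r-1})\cap H^1(0,T;H^{r+1})$. If $v\in X_T^r$, then $V\in C([0,T];H^r)$. Define
\begin{gather*}
\cE_r[v]^2=\sup_{[0,T]}\|V\|_r^2+\mu\int_0^T\|\nabla v_t\|_r^2\dd t,\qquad
\cN_r[v]^2=\cE_r[v]^2+\mu\int_0^T\|v_{tt}\|_{r-1}^2\dd t,\\
\cG_r[g]^2=\frac1\mu\int_0^T\|g\|_{r-1}^2\dd t .
\end{gather*}

\begin{lemma}\label{linear}
If $v\in X_T^r$ and $Pv=g$, then
\begin{align}
\cN_r[v]&\le C\big(\|V(0)\|_r+\cG_r[g]+\cE_0[v]\big),\label{L1}\\
\cE_0[v]^2&\le C\big(\|V(0)\|_0^2+\cG_0[g]^2+\cG_0[g]\sqrt\mu\,\|v_t\|_{L^2(0,T;L^2)}\big).\label{L2}
\end{align}
For $T\le1$ the term $\cE_0[v]$ can be dropped from \eqref{L1}, and $Pv=g$ has a unique solution in $X^r_T$ for all $g\in L^2(0,T;H^{r-1})$ and all data in $H^{r+1}\times H^r$.
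\end{lemma}
\begin{proof}
Let $\Lambda=(1-\Delta)^{1/2}$. Since $0\le\langle\xi\rangle^{2r}-1\le C|\xi|\langle\xi\rangle^{2r-1}$, the multiplier $(\Lambda^{2r}-1)v_t$ gives
$$\frac12\frac d{dt}\big(\|V\|_r^2-\|V\|_0^2\big)+\mu\big(\|\nabla v_t\|_r^2-\|\nabla v_t\|_0^2\big)\le C\|g\|_{r-1}\|\nabla v_t\|_r .$$
The time integral of the right side is at most $C\cG_r[g]\cE_r[v]$. This proves \eqref{L1} with $\cE_r$ in place of $\cN_r$. The multiplier $\Lambda^{2r-2}v_{tt}$ gives
$$\|v_{tt}\|_{r-1}^2+\frac d{dt}\Big[(\nabla v,\nabla v_t)_{r-1}+\frac\mu2\|\nabla v_t\|_{r-1}^2\Big]=\|\nabla v_t\|_{r-1}^2+(g,v_{tt})_{r-1}.$$
The square bracket is at most $\|V\|_r^2$ in absolute value. So $\mu\int_0^T\|v_{tt}\|_{r-1}^2\le C(\cE_r[v]^2+\cG_r[g]^2)$, and \eqref{L1} follows. The multiplier $v_t$ gives \eqref{L2}, because $|(g,v_t)_0|\le\|g\|_{-1}(\|\nabla v_t\|_0+\|v_t\|_0)$.

If $T\le1$, then $\sqrt\mu\,\|v_t\|_{L^2L^2}\le\cE_0[v]$, and \eqref{L2} gives $\cE_0[v]\le C(\|V(0)\|_0+\cG_0[g])$. When $g$ and the data have compact Fourier support in $x$, we solve an ordinary differential equation at each frequency. The estimate then gives existence by density, and uniqueness.
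\end{proof}

Let $\sigma=s+1$, so that $\sigma\ge1$ and $\sigma>\frac n2$. The hypothesis of Point~1 reads $\|U(0)\|_\sigma\le\delta\mu$. By Lemma~\ref{prod}, $H^\sigma\cdot H^{\sigma-1}\subset H^{\sigma-1}$, and hence
\begin{equation}\label{bil}
\cG_\sigma[Q(V,W_t)]\le C\mu^{-1}\cN_\sigma[v]\,\cN_\sigma[w].
\end{equation}

\medskip\noindent\textbf{Step 1. A priori estimate.}
Let $u\in X_T^\sigma$ solve \eqref{eq}, with $T$ arbitrary. As long as $|u_t|\le\frac12$, estimate \eqref{low} bounds the term $\cE_0[u]$ in \eqref{L1}. With \eqref{bil} we get, for some $K\ge1$,
\begin{equation}\label{boot}
\cN_\sigma[u]\le K\big(\|U(0)\|_\sigma+\mu^{-1}\cN_\sigma[u]^2\big).
\end{equation}
Choose $\theta\le\frac1{4K}$ so small that $\|U\|_\sigma\le\theta$ implies $|u_t|<\frac12$, and take $\delta=\theta/(4K^2)$. If $\cN_\sigma[u]\le\theta\mu$, then \eqref{boot} gives the better bound
\begin{equation}\label{ap}
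\cN_\sigma[u]\le2K\|U(0)\|_\sigma\le\frac{\theta\mu}{2K}.
\end{equation}
The quantity $\cN_\sigma[u]$ is continuous in $T$ and equals $\|U(0)\|_\sigma$ at $T=0$. So \eqref{ap} holds on the whole interval of existence.

\medskip\noindent\textbf{Step 2. Existence and uniqueness.}
Let $T=1$, and take any data with $\|U(0)\|_\sigma\le\frac{\theta\mu}{2K}$. The functions $v\in X_1^\sigma$ with these data and with $\cN_\sigma[v]\le\theta\mu$ form a complete metric space for $\cN_\sigma$. It contains the solution of $Pv=0$. Let $\Phi(v)$ solve $P\Phi(v)=Q(V,V_t)$ with the same data. If $K$ was chosen large enough, Lemma~\ref{linear} and \eqref{bil} give
$$\cN_\sigma[\Phi(v)]\le\tfrac12\theta\mu+K\theta^2\mu\le\theta\mu,\qquad
\cN_\sigma[\Phi(v)-\Phi(w)]\le2K\theta\,\cN_\sigma[v-w].$$
Since $2K\theta\le\frac12$, the map $\Phi$ has a unique fixed point. By \eqref{ap}, we can repeat the construction at $t=1,2,\dots$, which gives a global solution. Again by \eqref{ap}, every solution lies in this ball on each interval $[k,k+1]$, so the solution is unique.

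Finally, $\Delta u=u_{tt}-\mu\Delta u_t-Q(U,U_t)$ gives $\sqrt\mu\,\|\Delta u\|_{L^2H^s}\le C\cN_\sigma[u]$. In the original variables, this bound and \eqref{ap} are \eqref{main}. Point~1 is proved.

On the cylinder, $u-\bar u$ contains only frequencies $|\xi|\ge2\pi/L$. Hence $\|u-\bar u\|_X\le C|u|_X$, and Point~3 follows from \eqref{main}.

\subsection{Proof of Point 2 of Theorem~\ref{th2}}
Point~1 with $s=m-1$ gives a solution lying in $X_T^m$ for all $T$. Point~1 with $s=m-2$ gives uniqueness in the stated class. It remains to treat $U_j=\partial_t^jU$ for $1\le j\le\frac m2$. By Lemma~\ref{prod},
\begin{equation}\label{pr}
H^{m-2i}\cdot H^{m-2l-k}\subset H^{m-2(i+l)-k}\qquad\text{for }i+l\le\tfrac m2,\ k\in\{0,1\}.
\end{equation}

\medskip\noindent\textbf{Step 1. Regularity.}
Let $Y_j=C([0,T];H^{m-2j})\cap H^1(0,T;H^{m-2j-1})$. By \eqref{pr}, $Y_i\cdot Y_l\subset Y_{i+l}$. We have $U\in Y_0$. Since $\sup_t\|u_t\|_m$ is small, the Neumann series gives $(1-au_t)^{-1}-1\in Y_0$.

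Suppose $U_i\in Y_i$ for $i<j$. Then $\partial_t^j\nabla u=\nabla\partial_t^{j-1}u_t\in Y_j$. Differentiate \eqref{eq} $j-1$ times in $t$. This expresses $(1-au_t)\partial_t^ju_t$ as $\Delta\partial_t^{j-1}(u+\mu u_t)\in Y_j$ plus products already known to lie in $Y_i\cdot Y_{j-i}$. Hence $U_j\in Y_j$. By induction, $u$ has the stated regularity, and $\partial_t^ju\in X_T^{m-2j}$.

\medskip\noindent\textbf{Step 2. Energy bound.}
With maxima over $0\le j\le\frac m2$, put
$$N=\max_jc^j\cN_{m-2j}[\partial_t^ju],\qquad N_0=\max_jc^j\|U_j(0)\|_{m-2j}.$$
The term $j=0$ of $N$ is at most $2KN_0$ by \eqref{ap}. For $j\ge1$, apply Lemma~\ref{linear} to
$$v=\partial_t^ju,\qquad g=\sum_{i=0}^j\binom jiQ(U_i,\partial_tU_{j-i}).$$
By \eqref{pr}, $c^j\cG_{m-2j}[g]\le C\mu^{-1}N^2$. Since $v_t=(\partial_t^{j-1}u)_{tt}$, we also have $c^j\sqrt\mu\,\|v_t\|_{L^2L^2}\le cN$. Thus \eqref{L1} and \eqref{L2} give
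$$N^2\le C\big(N_0^2+\mu^{-2}N^4+c\mu^{-1}N^3\big).$$
The last two terms are absorbed by the left side while $cN/\mu$ is small. By continuity in $T$, the condition $N_0\le\delta\mu/c$ with $\delta$ small implies $N\le CN_0$ for all $T$.

In the original variables, $c^jU_j$ is $\frac{\eps\kappa}c\,\partial_t^j(u_t/c,\nabla u)$. Therefore
$$N_0\le\frac{\eps\kappa}c\sqrt{E_{\frac m2}[u](0)},\qquad\frac{\eps\kappa}c\sqrt{E_{\frac m2}[u](t)}\le CcN\quad\text{for }ct\le T.$$
The hypothesis of Point~2 thus gives $N_0\le\delta\mu/c$, and the energy bound follows. This completes the proof of Theorem~\ref{th2}.

\appendix
\section{Proof of the blow-up criterion in Point 3 of Theorem~\ref{th1}}\label{appA}
Suppose that $T^*<\infty$ and that $g=\|u_{tt}\|_\infty+\|\Delta u\|_\infty$ is integrable on $[0,T^*[$. It suffices to bound $\|U\|_m$. Kato's theorem then continues $u$ beyond $T^*$, and the definition of $T^*$ forces $a\|u_t(T^*)\|_\infty=\frac12$.

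Let $S(r)$ be $e^{r^2\Delta}$ or $r\partial_je^{r^2\Delta}$. Then $S''(r)=\tilde S(r)\Delta$, where $\tilde S(r)=(k+4r^2\Delta)S(r)$ with $k=2$ or $k=6$ respectively. Both $S(r)$ and $\tilde S(r)$ are convolutions with kernels $r^{-n}\psi(x/r)$, where $\psi$ is a Schwartz function. The function
$$\Psi(r)=S'(r)u(t-r)+S(r)u_t(t-r)$$
equals $u_t(t)$, respectively $\partial_ju(t)$, at $r=0$. Differentiating it, we represent each component of $U(t)$ as
\begin{equation}\label{rep}
\Psi(\ell)+\int_0^\ell\big(S(r)u_{tt}-\tilde S(r)\Delta u\big)(t-r)\dd r .
\end{equation}
We use this for $0<\ell<T^*/2$ and $T^*-\ell\le t<T^*$. Then $t-\ell\le T^*-\ell$, so $\|\Psi(\ell)\|_{W^{1,\infty}}\le C_\ell$. The integral is at most $C\int_0^{T^*}g$ in $L^\infty$. Hence $U$ is bounded on $[0,T^*[\,\times\R^n$. This fixes the constant $C_K$ in \eqref{tame}, whatever $\ell$ we choose next.

The gradient of the integrand in \eqref{rep} is at most $Cr^{-1}g(t-r)$. It is also at most $Cr^{-3/4}\|U(t-r)\|_m$, because $u_{tt},\Delta u\in H^{m-1}\subset C^{1/4}$ and $\int\nabla\psi=0$. For $T^*-\ell<T<T^*$, put $M=2+\sup_{[0,T]}\|U\|_m$. Use the first bound for $r>\ell M^{-4}$ and the second for $r\le\ell M^{-4}$. By Fubini's theorem,
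$$\int_{T^*-\ell}^T\|\nabla U\|_\infty\dd t\le C_\ell+C\log M\int_{T^*-2\ell}^{T^*}g\dd t,$$
with $C$ independent of $\ell$. For small $\ell$, estimate \eqref{tame} now gives $M\le C'_\ell M^{1/2}$. So $M$ is bounded independently of $T$, as required.

\section{Necessity of the corrections in Points 1 and 3 of Theorem~\ref{th2}}\label{appB}
\begin{proposition}
Let $\nu>0$, and let $s$ be as in Point~1 of Theorem~\ref{th2}.
\begin{enumerate}
\item On $\R^n$, $n\ge1$, there are arbitrarily small data in $H^{s+2}\times H^{s+1}$ for which no solution lies in $X$. The same holds for the linear equation.
\item On $(\R/L\Z)\times\R^{n-1}$, if a solution given by Theorem~\ref{th2} has $\bar u=0$ at all times, then $u=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Let $u\in X$ solve \eqref{eq}, and put $y=u_t-\mu\Delta u-\frac12Q(U,U)$. Then $y_t=\Delta u$, and both $y$ and $u$ lie in $L^2(\R^+\times\R^n)$. For almost every $\xi$,
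$$|\hat y(0,\xi)|^2\le2|\xi|^2\int_0^\infty|\hat y|\,|\hat u|\dd t .$$
Hence $\hat y(0,\cdot)/|\xi|\in L^2$. Now define $f$ by $\hat f=|\xi|^{1-n/2}\mathbf 1_{|\xi|\le1}$. It is real and lies in every $H^r$, but $\hat f/|\xi|\notin L^2$. For small $\lambda>0$, take $u_0=0$ and let $u_1$ be the small root of $u_1-\frac a2u_1^2=\lambda f$. Then $\|u_1\|_{s+1}=O(\lambda)$ and $y(0)=\lambda f$, so no solution with these data lies in $X$. For the linear equation, take $a=b=0$.

2. Averaging \eqref{eq} in the periodic variable gives $\partial_t\overline{Q(U,U)}=0$. So $\int_\Omega Q(U,U)\dd x$ is constant in time. It is also integrable over $\R^+$, since $u=u-\bar u\in X$. It therefore vanishes, and $u=0$.
\end{proof}

\end{document}
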